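# A short proof that the limiting geodesic graph of the half-plane has one end

Claude

*Autonomous unpublished manuscript*

**Abstract.** Auffinger, Damron and Hanson proved that in first-passage percolation on the half-plane, the geodesics to $(n,0)$ converge as $n\to\infty$ to a tree with one end. We give a shorter proof under their hypotheses. Convergence, on all of their domains, follows from one inequality among four boundary points. Coalescence follows from an edge modification that needs no information on where geodesics travel. We then deduce from coalescence that there are no bigeodesics: otherwise the time constant of a half-plane would increase strictly when its boundary is raised.

## 1. Introduction

First-passage percolation, which goes back to Hammersley and Welsh [7], assigns random lengths to the edges of a graph and studies the resulting shortest paths, or geodesics. Three basic questions are whether geodesics to distant targets converge, whether their limits merge, and whether a geodesic can be infinite in both directions.

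In the plane, these questions were taken up by Newman [12] and Licea–Newman [11], who proved coalescence by modifying edge weights. Hoffman [8], Damron–Hanson [5, 6] and Ahlberg–Hoffman [1] developed an approach through Busemann functions. A recent preprint [13] builds on [1] to exclude bigeodesics in $\mathbb Z^2$ for continuous i.i.d. weights under a moment condition.

In the half-plane, Wehr and Woo [14] excluded bigeodesics for continuous i.i.d. weights of finite mean. Auffinger, Damron and Hanson [3] showed that geodesics to boundary points converge in a large class of domains, and that the half-plane limit has one end. Their theorem covers i.i.d. weights with no moments, as well as dependent weights.

In this paper we reprove that theorem, with three simplifications.

* *Convergence.* In [3], boundary vertices are treated first, and other vertices are reached by cutting the domain. Here one inequality handles all vertices, for Busemann functions and geodesics at once.
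* *Coalescence.* The modification in [3] uses a shape-type theorem and an estimate showing that disjoint geodesics come close to each other. Lemma 3.5 below replaces both by the triangle inequality and ergodic sums along the axes.
* *Backward paths.* In [3], bigeodesics are excluded by extending the Wehr–Woo argument. This takes a second modification, an area estimate, and separate endings for independent and dependent weights, and the result is an input to coalescence. We prove coalescence first, and need none of that argument.

Several ideas are borrowed. Exchanging the tails of crossing paths is the trick of Alm and Wierman [2], also used in [3]. A finite analogue of our convergence argument underlies Klein's planar shortest-path algorithm [10]. The plan of creating a tree that misses the boundary comes from [11] and [3], and our Section 3.2 is a condensed form of [3, Section 4.1], with mass transport in place of subadditive limits. In Section 4, the path through the pivots is the lowest bigeodesic of [14], and summing a strict inequality between Busemann increments is a device used in [6]. Nested half-planes are also compared, for percolation, in [9].

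Like the original, our proof depends on both horizontal and vertical translations. It says nothing about coalescence in sectors, or about the direction of the limiting geodesics.

### 1.1. Outline of the paper

Section 2 proves convergence, Section 3 coalescence, and Section 4 absence of bigeodesics. The Appendix checks that the hypotheses of [3] imply the three conditions we work with. Beyond textbook facts, the only outside result used is Boivin's shape theorem. As in [3], it provides finite geodesics for dependent weights.

### 1.2. Definitions

Let $\Upsilon=(e_i^*)_{i\in\mathbb Z}$ be a doubly infinite self-avoiding path in the dual of $\mathbb Z^2$. Delete the edges $e_i$ that it crosses, let $(V,E)$ be one of the two remaining components, and let $v_i$ be the endpoint of $e_i$ in $V$. These are the domains of [3], with the same numbering of the boundary.

Given weights $\omega\in[0,\infty)^E$, the passage time $\tau(\gamma)$ of a path is the sum of its weights. Write $\tau(x,y)$ for the infimum over paths in $(V,E)$ from $x$ to $y$. A path attaining it is a *geodesic*. An infinite path is a geodesic if all its finite segments are, and a doubly infinite geodesic is a *bigeodesic*. Set
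$$B_n(x,y)=\tau(x,v_n)-\tau(y,v_n).$$

The *geodesic graph* $\mathbb G_n$ contains the directed edge $(x,y)$ when $\{x,y\}$ lies on a geodesic ending at $v_n$ and $\tau(x,v_n)\ge\tau(y,v_n)$. We write $\mathbb G_n\to\mathbb G$ if each directed edge eventually has the same status in $\mathbb G_n$ as in $\mathbb G$.

### 1.3. Main results

#### 1.3.1. General domains

The first statement is deterministic. It contains Theorems 1.1 and 1.3 of [3].

**Theorem 1.1.** *For every $\omega$ and all $x,y\in V$, the limit $B(x,y)=\lim_{n\to\infty}B_n(x,y)$ exists. If every two vertices are joined by a geodesic, then $\mathbb G_n$ converges to a graph $\mathbb G$ whose directed paths are geodesics.*

#### 1.3.2. The half-plane

For $k\in\mathbb Z$, let $L_k=\mathbb Z\times\{k\}$, and let $\mathbb H_k$ be the subgraph induced by the vertices of height at least $k$. Write $\mathbb H=\mathbb H_0$, with boundary vertices $v_n=x_n=(n,0)$.

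We take the weights to be defined on all edges of $\mathbb Z^2$, with law $\mathbb P$. This law has *upward finite energy* if
$$\mathbb P(\omega_e\ge\lambda\mid\omega_f,\ f\ne e)>0\quad\text{a.s., whenever }\mathbb P(\omega_e\ge\lambda)>0.$$
It has *unique passage times* if, almost surely, finite self-avoiding paths with distinct nonempty edge sets have distinct passage times. The two alternative hypotheses of [3] are as follows.

**(A)** The weights are i.i.d. with a continuous distribution.

**(B)** $\mathbb P$ is translation ergodic, has the symmetries of $\mathbb Z^2$, and has upward finite energy and unique passage times. Moreover $\mathbb E\omega_e^{2+\alpha}<\infty$ for some $\alpha>0$, and the limit shape is bounded.

The main theorem is [3, Theorem 1.5].

**Theorem 1.2.** *Under (A) or (B), the graphs $\mathbb G_n$ of $\mathbb H$ converge almost surely, and their limit $\mathbb G$ satisfies the following.*

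1. *Exactly one edge leaves each vertex.*
2. *There are no circuits, even when directions are ignored.*
3. *For each $x$, only finitely many vertices have a directed path to $x$.*
4. *The infinite directed paths $\Gamma_x$ and $\Gamma_y$ from any two vertices $x$ and $y$ differ in only finitely many edges.*

We use only the following consequences of (A) or (B), which are verified in the Appendix.

**(H1)** $\mathbb P$ is translation invariant and has upward finite energy, and all edges have the same marginal law.

**(H2)** $\mathbb P$ has unique passage times, and almost surely every infinite self-avoiding path has infinite passage time.

**(H3)** Almost surely $\liminf_n W_n/n<\infty$, where $W_n=\inf\{\tau(x_a,x_b):a\le0,\ b\ge n\}$ is computed in $\mathbb H$.

## 2. Busemann and geodesic limits

In this section we prove Theorem 1.1. Here and in the next two sections, planarity enters through one fact.

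**Crossing property.** *Let $a\le b\le c$. A path from $v_a$ to $v_c$ shares a vertex with every path from $v_b$ to a vertex $v_d$ with $d\ge c$. It also shares a vertex with every infinite self-avoiding path from $v_b$.*

This is trivial if two indices agree. Otherwise, extend the paths to $\Upsilon$ along halves of the edges $e_i$. The side of $\Upsilon$ containing $V$ is a disc with boundary $\Upsilon\cup\{\infty\}$. The endpoints of the two curves alternate on this boundary, so the curves meet, and hence they share a vertex.

*Proof of Theorem 1.1.* Fix $x,y$ and write $B_n=B_n(x,y)$. We claim that
$$\min(B_b,B_d)\le\max(B_a,B_c)\qquad\text{whenever }a<b<c<d.\tag{2.1}$$
Choose paths from $x$ to $v_a$ and $v_c$, and from $y$ to $v_b$ and $v_d$, each within $\varepsilon$ of optimal. By the crossing property, the path to some $v_i$ with $i\in\{a,c\}$ meets the path to some $v_j$ with $j\in\{b,d\}$. Exchanging their tails gives
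$$\tau(x,v_j)+\tau(y,v_i)\le\tau(x,v_i)+\tau(y,v_j)+2\varepsilon.$$
This says $B_j\le B_i+2\varepsilon$, and (2.1) follows.

For each real $t$, the truth value of "$B_n\ge t$" is therefore eventually constant. Otherwise we could find $a<b<c<d$ with $B_a,B_c<t\le B_b,B_d$. Since $|B_n|\le\tau(x,y)$, the sequence converges.

Now suppose geodesics exist. A directed edge $(x,y)$ belongs to $\mathbb G_n$ exactly when $B_n(x,y)=\omega_{\{x,y\}}$, or equivalently when $B_n(x,y)\ge\omega_{\{x,y\}}$. Taking $t=\omega_{\{x,y\}}$ shows that $\mathbb G_n$ converges. A directed path in $\mathbb G$ from $x$ to $z$ lies in $\mathbb G_n$ for large $n$. Its passage time telescopes to $B_n(x,z)\le\tau(x,z)$, so it is a geodesic. ∎

## 3. Coalescence on $\mathbb H$

From now on we assume (H1)–(H3). This section proves parts 1, 2 and 4 of Theorem 1.2.

### 3.1. Geodesic graphs

We use two standard facts, neither of which needs ergodicity.

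* *Recurrence.* A random subset of $\mathbb Z$ with shift-invariant law is almost surely either empty or unbounded in both directions.
* *Ergodic theorem.* The averages of a nonnegative stationary sequence converge almost surely in $[0,\infty]$. The limit is almost surely positive on the event that the sequence is not identically zero.

Let $\lambda^+\in(0,\infty]$ be the essential supremum of $\omega_e$. The law of $\omega_e$ has no atom, since by recurrence an atom would produce two equal weights. Hence $0<\omega_e<\lambda^+$ for all $e$, almost surely. We restrict throughout to configurations with this property and those in (H2).

By König's lemma, only finitely many self-avoiding paths from a given vertex have passage time below a given bound. So any $x,y\in\mathbb H_k$ are joined by a unique geodesic $G^k(x,y)$ of $\mathbb H_k$, and it is self-avoiding. Theorem 1.1 gives a limiting graph $\mathbb G^k$ on $\mathbb H_k$. We omit the superscript when $k=0$.

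In $\mathbb G_n$, the only edge leaving $x\ne x_n$ is the first edge of $G(x,x_n)$. There is no circuit, since a vertex maximizing $\tau(\cdot,x_n)$ on a circuit would have two outgoing edges. Both properties pass to the limit, which proves parts 1 and 2.

We call $\Gamma_x$ the *ray* from $x$, and the components of $\mathbb G$ *trees*. Two rays coalesce if they lie in the same tree and are disjoint otherwise. Rays of $\mathbb G^k$ are written $\Gamma^k_x$. Primes will mark objects defined from a second configuration $\omega'$.

**Lemma 3.1.**

(a) *Within any fixed finite box, $G(x,x_n)$ agrees with $\Gamma_x$ for all large $n$.*

(b) *Each vertex lies on $\Gamma_{x_m}$ for only finitely many $m>0$.*

(c) *Suppose $\omega'$ is obtained from $\omega$ by raising finitely many weights, none on $\Gamma_x$. Then $\Gamma'_x=\Gamma_x$, and $\tau'(x,x_n)=\tau(x,x_n)$ for large $n$.*

*Proof.* Since $\mathbb G_n\to\mathbb G$, each initial segment of $\Gamma_x$ is eventually an initial segment of $G(x,x_n)$. A geodesic from $x$ can reach a vertex $z$ only along $G(x,z)$, hence only after a fixed number of steps. This proves (a).

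Fix $z$. For all large $m$ and $n$, the paths $G(z,x_m)$ and $G(z,x_n)$ have the same first edge. The self-avoiding path $G(x_m,x_n)$ therefore misses $z$. Letting $n\to\infty$ gives (b).

In (c), part (a) shows that $G(x,x_n)$ eventually uses no raised edge, so it remains a geodesic in $\omega'$. ∎

### 3.2. Density of trees

Let $J_k$ be the set of $i$ such that $(i,k)$ and $(i+1,k)$ lie in different trees of $\mathbb G^k$. By the crossing property, each tree of $\mathbb G^k$ meets $L_k$ in an interval, possibly empty. If $J_k\ne\varnothing$, then by recurrence these intervals are finite, and $J_k$ lists their right endpoints.

**Proposition 3.2.** *Almost surely, if $J_0\ne\varnothing$, then every tree of $\mathbb G$ meets $L_0$.*

For the proof, fix $k\ge1$ and work on the event $J_0\ne\varnothing$. Write $[x]$ for the vertical path from $x$ down to $L_0$.

**Claim 3.3.** *Every ray eventually stays in $\mathbb H_k$.*

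*Proof.* Suppose $\Gamma_x$ has vertices below $L_k$ arbitrarily far to the right. The argument on the left is the same. Infinitely many trees meet $L_0$ to the right of $x$, and only finitely many meet $[x]\cup\Gamma_x$. So we can choose $k+1$ disjoint rays that start on $L_0$ to the right of $x$ and avoid $[x]\cup\Gamma_x$.

Take $y\in\Gamma_x$ below $L_k$ and to the right of their starting points. Each chosen ray must cross the path $[x]\cup G(x,y)\cup[y]$, and can do so only in $[y]$. But $[y]$ has at most $k$ vertices. ∎

**Claim 3.4.** *If $z\in L_k$ and $\Gamma_z\subset\mathbb H_k$, then $\Gamma_z=\Gamma^k_z$.*

*Proof.* Let $(z_n,y_n)$ be the first step of $G(z,x_n)$ from $L_k$ to $L_{k-1}$. As $y_n\notin\Gamma_z$, Lemma 3.1(a) shows that $y_n$ leaves every finite set. Thus the paths $G(z,z_n)=G^k(z,z_n)$ converge to $\Gamma_z$. It suffices to show that for large $n$, the vertex $y_n$ is not to the left of $z$, since then they also converge to $\Gamma^k_z$.

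The path $G(y_n,x_n)$ avoids $\Gamma_z$ by uniqueness of geodesics. For large $n$ it avoids $[z]$ by Lemma 3.1(a). If $y_n$ were to the left of $z$, then $[y_n]\cup G(y_n,x_n)$ would join points of $L_0$ on opposite sides of the infinite path $[z]\cup\Gamma_z$ without meeting it. This violates the crossing property. ∎

*Proof of Proposition 3.2.* Let $C$ be a tree of $\mathbb G$ with a vertex below $L_k$. By the two claims, $C$ contains a vertex $z\in L_k$ with $\Gamma_z=\Gamma_z^k$. Two such vertices lie in the same tree of $\mathbb G^k$ exactly when they lie in the same tree of $\mathbb G$. In particular $J_k\neq\varnothing$. Let $\phi(C)\in J_k$ be the right endpoint on $L_k$ of the $\mathbb G^k$-tree of $z$. The map $\phi$ is well defined and injective, and it commutes with horizontal shifts.

Let $A_{i,j}$ be the event that $i\in J_0$ and $\phi$ sends the tree of $x_i$ to $j$. For fixed $j$, these events are disjoint and contained in $\{j\in J_k\}$. By horizontal and then vertical invariance,
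$$\sum_i\mathbb P(A_{i,j})=\sum_i\mathbb P(A_{0,j-i})=\mathbb P(0\in J_0)=\mathbb P(j\in J_k).$$
So almost surely the trees meeting $L_0$ are already mapped onto $J_k$. By injectivity, no other tree has a vertex below $L_k$. As $k$ is arbitrary, the proposition follows. ∎

### 3.3. Edge modification

By raising the weights around one or two rays, we can make them absorb all rays that start nearby.

**Lemma 3.5.** *Let $\Omega_0$ be an event of probability one. For almost every $\omega$, the following holds for all $u,w\in\mathbb H$ (possibly equal) and all integers $r\ge0$. By raising the weights on a finite set $F$ of edges, none on $\Gamma_u\cup\Gamma_w$, one can obtain $\omega'\in\Omega_0$ such that*
$$\Gamma'_x\text{ meets }\Gamma_u\cup\Gamma_w\quad\text{whenever }\|x\|_1\le r.\tag{3.1}$$

*Proof.* Fix a finite edge set $F$ and a rational $\lambda<\lambda^+$. Applying upward finite energy to one edge at a time gives
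$$\mathbb P\big(\Omega_0\cap\{\omega_e\ge\lambda\text{ for all }e\in F\}\ \big|\ \omega_f,\ f\notin F\big)>0\quad\text{a.s.}$$
There are countably many pairs $(F,\lambda)$. So for almost every $\omega$ and every pair, some $\omega'\in\Omega_0$ equals $\omega$ off $F$ and is at least $\lambda$ on $F$. Fix such an $\omega$. It remains to choose $F$ and $\lambda$.

We may assume $r\ge\|u\|_1$. Let $D_r$ be the set of edges of $\mathbb H$ whose endpoints both have norm at most $r$, and let $T$ be their total weight. There are an integer $R>r$ and a number $\lambda<\lambda^+$ such that
$$\lambda(R-r)>2T+\max_{\|z\|_1=R}\tau(0,z).\tag{3.2}$$
If $\lambda^+=\infty$, take $R=r+1$ and $\lambda$ large. If $\lambda^+<\infty$, join $0$ to $z$ by a path of $R$ edges whose first $\lceil R/2\rceil$ edges follow one of the three half-axes of $\mathbb H$. Then $\lambda^+R-\tau(0,z)$ is at least the sum of $\lambda^+-\omega_e$ over those first edges. All three sums tend to infinity with $R$, by the ergodic theorem. So (3.2) holds for a large $R$ and $\lambda$ close to $\lambda^+$.

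Increase $\lambda<\lambda^+$ so that it is rational and exceeds every weight in $D_R$. Let $F$ consist of the edges of $D_R\setminus D_r$ not on $\Gamma_u\cup\Gamma_w$, and take the corresponding $\omega'$. Then $\omega'\ge\omega$.

Suppose that $\|x\|_1\le r$ and that $\Gamma'_x$ avoids $\Gamma_u\cup\Gamma_w$. This ray uses at least $R-r$ edges of $F$ before its first vertex $z$ of norm $R$. Thus for large $n$,
$$\tau'(x,x_n)\ge\lambda(R-r)+\tau(z,x_n).$$
On the other hand, $x$, $u$ and $0$ are connected within $D_r$, where no weight has changed. By Lemma 3.1(c), for large $n$,
$$\tau'(x,x_n)\le T+\tau'(u,x_n)=T+\tau(u,x_n)\le2T+\tau(0,z)+\tau(z,x_n).$$
These two bounds contradict (3.2). ∎

### 3.4. Main argument

We apply Lemma 3.5 twice. By Lemma 3.1(c), a ray with no edge in $F$ is the same in $\omega$ and $\omega'$.

*Step 1: almost surely $L_0$ lies in one tree.* Let $\Omega_0$ be the event that either $J_0=\varnothing$ or every tree meets $L_0$. It has probability one by Proposition 3.2.

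If $\mathbb P(J_0\ne\varnothing)>0$, we can choose $\omega$ as in Lemma 3.5 with vertices $u,v,w\in L_0$, in this order, in three different trees. Apply the lemma with $r=\max(\|u\|_1,\|w\|_1)$, and pick $y\in\Gamma_v$ so far along that $\Gamma_y$ has no edge in $F$.

In $\omega'$, the paths $\Gamma_u,\Gamma_y,\Gamma_w$ are still disjoint rays, so $J_0'\neq\varnothing$. As $\omega'\in\Omega_0$, the $\omega'$-tree of $y$ contains some $x\in L_0$. Then $\Gamma'_x$ avoids $\Gamma_u\cup\Gamma_w$, and $\Gamma_v\cup\Gamma'_x$ contains a path from $v$ to $x$ that avoids both these rays. By the crossing property, $x$ lies between $u$ and $w$. Hence $\|x\|_1\le r$, contradicting (3.1).

*Step 2: almost surely there is no other tree.* Now let $\Omega_0$ be the event that $L_0$ lies in one tree. Take $\omega\in\Omega_0$ as in Lemma 3.5 and any vertex $u$. Apply the lemma with $w=u$ and $r=0$. In $\omega'$, the tree of $u$ contains $0$, and hence all of $L_0$.

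By Lemma 3.1(b), some $\Gamma_{x_m}$ has no edge in $F$. The rays $\Gamma_u$ and $\Gamma_{x_m}$ are the same in both configurations, and they meet in $\omega'$. So $u$ belongs to the tree of $L_0$ in $\omega$. This proves part 4 of Theorem 1.2. ∎

## 4. Absence of bigeodesics

If infinitely many vertices have a directed path to $x$, then König's lemma extends $\Gamma_x$ to a doubly infinite directed path, which is a bigeodesic. Part 3 of Theorem 1.2 therefore follows from the next result.

**Theorem 4.1.** *Under (H1)–(H3), almost surely $\mathbb H$ has no bigeodesic.*

### 4.1. Pivots

Call $i\in\mathbb Z$ a *pivot at level $k$* if
$$(i,k)\in G^k\big((a,k),(b,k)\big)\qquad\text{whenever }a\le i\le b.$$
Let $P_k$ be the set of these pivots, and let $K=\{k\in\mathbb Z:P_k\ne\varnothing\}$.

Suppose $\gamma$ is a bigeodesic of $\mathbb H$, and let $(i,k)$ be one of its lowest vertices. Then $\gamma$ is also a bigeodesic of $\mathbb H_k$. For $a\le i\le b$, the crossing property shows that $G^k((a,k),(b,k))$ meets both halves of $\gamma$ issuing from $(i,k)$. By uniqueness it contains the part of $\gamma$ between the two meeting points, so $i\in P_k$. It is therefore enough to prove that $K=\varnothing$ almost surely.

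For $k\in K$, the set $P_k$ is unbounded by recurrence. For $i\in P_k$, let $i^+$ be the next pivot, and put
$$\pi_k(i)=G^k\big((i,k),(i^+,k)\big),\qquad t_k(i)=\tau(\pi_k(i)).$$
Set $t_k(i)=0$ whenever $i\notin P_k$. Splitting geodesics at successive pivots shows that, for $a\in P_k$,
$$\Gamma^k_{(a,k)}\text{ is the concatenation of the paths }\pi_k(i),\quad i\in P_k,\ i\ge a.\tag{4.1}$$
By the ergodic theorem, the time constant
$$\mu_k=\lim_{n\to\infty}\frac1n\sum_{0\le i<n}t_k(i)$$
exists almost surely.

It is also finite. By invariance we may take $k=0$, and we may assume $P_0\ne\varnothing$. Fix a pivot $a\ge0$. Pivots have positive density, so for large $n$ there is a pivot $b\in[n/2,n]$. Every geodesic in the definition of $W_n$ contains $x_a$ and $x_b$, so
$$\sum_{a\le i<b}t_0(i)=\tau(x_a,x_b)\le W_n.$$
By (H3), $\mu_0\le2\liminf_n W_n/n<\infty$.

### 4.2. Raising the boundary

**Lemma 4.2.** *Almost surely, $\mu_j<\mu_k$ for all $j<k$ in $K$.*

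*Proof.* By invariance we may take $j=0$. Fix $k\ge1$. The Busemann function $B$ of $\mathbb H$ is additive and satisfies $B\le\tau$. Coalescence gives $B_n(x,y)=B(x,y)$ for large $n$, because $G(x,x_n)$ and $G(y,x_n)$ eventually pass through a fixed common vertex. Define
$$s(i)=t_k(i)-B\big((i,k),(i^+,k)\big)\ge0\quad\text{for }i\in P_k,$$
and $s(i)=0$ otherwise. This sequence is stationary. Let $\sigma$ be its limiting average.

Suppose $0,k\in K$, and fix $a\in P_0$ and $c\in P_k$. If $s(i)=0$ at a pivot $i\in P_k$, then for large $n$ the path $\pi_k(i)$ followed by $G((i^+,k),x_n)$ is a geodesic of $\mathbb H$. So $\Gamma_{(i,k)}$ begins with $\pi_k(i)$. If $s$ vanished identically, $\Gamma_{(c,k)}$ would thus stay in $\mathbb H_k$. But it coalesces with $\Gamma_{x_a}$, which visits $L_0$ infinitely often by (4.1). Hence $s$ is not identically zero, and $\sigma>0$.

Choose an integer $M\ge|B(x_a,(c,k))|$, and consider the set of $n$ such that
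$$a+n\in P_0,\qquad c+n\in P_k,\qquad\big|B\big(x_{a+n},(c+n,k)\big)\big|\le M.$$
It contains $0$. By recurrence, applied to each of the countably many triples $(a,c,M)$, it is unbounded above. For $n>0$ in this set, (4.1) and the definition of $s$ give
$$B(x_a,x_{a+n})=\sum_{a\le i<a+n}t_0(i),\qquad B\big((c,k),(c+n,k)\big)=\sum_{c\le i<c+n}\big(t_k(i)-s(i)\big).$$
By additivity, the two left sides differ by at most $2M$. Dividing by $n$ and letting $n\to\infty$ yields $\mu_0=\mu_k-\sigma$. Since $\mu_k$ is finite, $\mu_0<\mu_k$. ∎

*Proof of Theorem 4.1.* By vertical invariance, recurrence applies to $K$ and to each set
$$K_q=\{k\in K:\mu_k<q\},\qquad q\in\mathbb Q.$$
If $K\ne\varnothing$, it contains two levels $j<k$. By Lemma 4.2 there is a rational $q\in(\mu_j,\mu_k)$. Then $K_q$ contains $j$ and, by the same lemma, is bounded above by $k$. This has probability zero, so $K=\varnothing$ almost surely. ∎

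This completes the proof of Theorem 1.2.

## Appendix: Verification of (H1)–(H3)

Condition (H1) and uniqueness of passage times are immediate under either hypothesis. For (H3), Fatou's lemma shows that $\mathbb EW_n=O(n)$ is enough.

### A.1. Under (A)

Choose $\varepsilon>0$ with $\mathbb P(\omega_e<\varepsilon)\le1/4$. The expected number of self-avoiding paths of $n$ edges from a given vertex, with all weights below $\varepsilon$, is at most $4\cdot3^{n-1}4^{-n}$, which tends to $0$. So almost surely every infinite self-avoiding path has infinitely many weights of size at least $\varepsilon$. This gives (H2).

Next choose $M$ with $\mathbb P(\omega_e>M)\le1/4$, and call an edge *heavy* if its weight exceeds $M$. Let $I$ be the set of $n$ edges of $L_0$ between $x_0$ and $x_n$. Consider dual paths that enter $\mathbb H$ across $I$, stay in $\mathbb H$, and cross only heavy edges. Let $Q$ be the set of unit squares they reach. Counting self-avoiding dual paths gives
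$$\mathbb E|Q|\le n\sum_{l\ge1}3^{l-1}4^{-l}=n.$$

Add the boundaries of the squares in $Q$ to $I$, modulo 2. The resulting set has at most $n+4|Q|$ edges. Its only vertices of odd degree are $x_0$ and $x_n$, so it contains a self-avoiding path between them. Each edge of this path is of one of three kinds:

* an edge of $I$ whose upper square is not in $Q$;
* an edge between a square in $Q$ and a square of $\mathbb H$ outside $Q$;
* an edge of $L_0$ outside $I$.

By the definition of $Q$, edges of the first two kinds are not heavy. The part of the path from its last visit to $\{x_a:a\le0\}$ until its next visit to $\{x_b:b\ge n\}$ has no edge of the third kind. Hence $W_n\le M(n+4|Q|)$, and $\mathbb EW_n\le5Mn$.

### A.2. Under (B)

The straight path gives $\mathbb EW_n\le n\,\mathbb E\omega_e$.

Boivin's theorem [4] states that for ergodic weights on $\mathbb Z^2$ with a finite moment of order $2+\alpha$, the full-plane passage time from $0$ to $x$ is almost surely $g(x)+o(\|x\|_1)$, where $g$ is the time constant. Boundedness of the limit shape means that $\inf_{x\ne0}g(x)/\|x\|_1>0$. The passage time from $0$ to $x$ therefore tends to infinity with $\|x\|_1$, which gives (H2).
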